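\documentclass[a4paper,11pt]{article}
\usepackage[parfill]{parskip}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the order of the largest locally Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(m,k)$-locally Ramsey if every set of $m$ of its vertices contains both a clique and an independent set of size $k$. Let $m_n(k)$ be the least $m$ for which there is such a graph on $n$ vertices. Erd\H{o}s and Hajnal asked how this parameter depends on $n$ and $k$. We show that $m_n(k)$ is polynomial in $k$ if and only if $\ln k=\Omega(\sqrt{\ln n})$. More precisely, for every fixed $C>2$, the largest $(k^C,k)$-locally Ramsey graph has $k^{\Theta(\ln k)}$ vertices. We also find the exponent above this threshold: $m_n(k)=k^{2+o(1)}$ whenever $\ln k/\sqrt{\ln n}\to\infty$ and $k\leq\sqrt{n/2}$.
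\end{abstract}

\section{Introduction}

A graph is \emph{$(m,k)$-locally Ramsey} if every set of at least $m$ of its vertices contains both a clique and an independent set of size $k$. By Ramsey's theorem, the order of such a graph is bounded in terms of $m$ as soon as $k\geq2$. We consider the parameter
\[ m_n(k):=\min\{m : \text{there is an $(m,k)$-locally Ramsey graph on $n$ vertices}\}. \]
For $k=2$, estimating $m_n(k)$ is the diagonal Ramsey problem. Erd\H{o}s and Hajnal (see \cite{Er,AS}) asked for which functions $m=m(n)$ and $k=k(n)$ with $n>m\geq k^2\gg1$ such graphs exist. Random graphs are of little help here, since their cliques have only logarithmic size.

The restriction $m\geq k^2$ is natural, because
\begin{equation}\label{eq:simple}
m_n(k)>k(k-1)\qquad\text{for } n\geq 2k^2 .
\end{equation}
Indeed, otherwise we could greedily pick $k-1$ disjoint independent sets of size $k$, and their union would contain no $K_k$. Alon and Sudakov \cite{AS} showed that these independent sets can be taken of size $\Omega\big(k\ln(n/m)/\ln(m/k)\big)$. In the other direction, Alon, Buci\'c and Sudakov \cite{ABS} used lexicographic products to prove that $\ln m_n(k)=O(\sqrt{\ln n\ln k})$. Combining products with random perturbations, they also proved that $\ln\ln m_n(k)=O(\sqrt{\ln\ln n\,\ln\ln k})$ for $k\geq\log_2 n$.

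These results leave wide open when $m_n(k)$ is polynomial in $k$. For example, they place the order of the largest $(k^C,k)$-locally Ramsey graph, for a large constant $C$, between a power of $k$ and the exponential of a power of $k$. In this paper, we determine it up to a constant factor in the exponent.

\begin{theorem}\label{thm:main}
For every $C>2$ there exist constants $c_1,c_2>0$ such that, for all sufficiently large $k$,
\[ m_n(k)\leq k^C \ \text{ if } n\leq e^{c_1\ln^2k},\qquad\text{and}\qquad m_n(k)>k^C \ \text{ if } n\geq e^{c_2\ln^2k}. \]
\end{theorem}

Thus $m_n(k)=k^{O(1)}$ if and only if $\ln k=\Omega(\sqrt{\ln n})$. Erd\H{o}s and Hajnal conjectured that $m_n(k)>k^3$ for $k=\log n$; by Theorem~\ref{thm:main}, this inequality persists up to $k=e^{\Theta(\sqrt{\ln n})}$, and no further. Above the threshold, the simple bound \eqref{eq:simple} turns out to give the correct exponent.

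\begin{theorem}\label{thm:quadratic}
For all $n,k\geq2$ we have $m_n(k)\leq k^2e^{O(\sqrt{\ln n})}$. In particular, if $\ln k/\sqrt{\ln n}\to\infty$ and $k\leq\sqrt{n/2}$, then $m_n(k)=k^{2+o(1)}$.
\end{theorem}

\textbf{Tools.}
We treat the question as a packing problem of the kind which Fox, Grinshpun, Liebenau, Person and Szab\'o \cite{FGLPS} used to study minimal Ramsey graphs. Following them, a \emph{colour pattern} is a list $G_1,\dots,G_r$ of edge-disjoint graphs with a common vertex set, and $\alpha_k(F)$ is the maximum size of a set of vertices of $F$ that spans no $K_k$. Then $m_n(k)\leq m$ precisely when some colour pattern $G_1,G_2$ on $n$ vertices has $\alpha_k(G_1),\alpha_k(G_2)<m$. So both of our upper bounds follow from the next theorem.

\begin{theorem}\label{thm:packing}
For all $n,k,r\geq2$ there is a colour pattern $G_1,\dots,G_r$ on $n$ vertices such that, for every $i$,
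\[ \alpha_k(G_i)<4r^2k^2\,2^{28\lceil\sqrt{\log_2n}\,\rceil}. \]
\end{theorem}

The idea of \cite{FGLPS}, which builds on work of Dudek and R\"odl \cite{DR}, is to give each colour its own family of lines in a finite geometry and to place the cliques of that colour along these lines. Every large set then meets some line of each colour in many points. The colours do not clash, because two points lie on at most one line, but this property also keeps $n$ polynomial in the other parameters. We allow two points to lie on many lines, and we settle the clashes by a tournament.

The lower bound uses the same idea in reverse. Suppose that a family of vertex sets contains many edges, however we restrict the graph. We sample a few of these sets and use them as lines. This produces a configuration without large independent sets, unless the sampled sets strongly depend on each other. An entropy argument shows that dependence can be removed at an affordable price.

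\textbf{Organisation.}
Section~\ref{sec:measures} translates the locally Ramsey property into a statement about probability measures. Section~\ref{sec:lower} contains the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:packing}, which can be read on its own, contains the proof of Theorem~\ref{thm:packing}. We end with some open problems.

\section{Passing to probability measures}\label{sec:measures}

For the lower bound we may assume that $C$ is an integer and, by passing to a subgraph, that $n=\lceil e^{c_2\lambda^2}\rceil$, where $\lambda:=\ln k$. Set $m:=k^C$. In this section and the next, we fix a red-blue colouring of the complete graph on an $n$-set $V$ in which \emph{every set of $m$ vertices contains a red $K_k$}. Our aim is to find $m$ vertices without a blue $K_k$.

Let $p:=13(C+1)$. We choose positive constants $\delta,\beta,c,1/A,1/B,1/c_2$ in this order, each sufficiently small in terms of $C$ and the earlier ones, and then let $k$ be large. Set
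\[ T:=k^{1/100},\qquad w:=\lfloor c\lambda\rfloor,\qquad \tau:=k^{-A},\qquad d:=\lceil B\lambda\rceil . \]
Constants implicit in $O(\lambda^2)$ never depend on $c_2$. Note that $d$ and $\ln n$ are $k^{o(1)}$.

A \emph{measure} on $V$ is always a probability measure. It is \emph{thin} if every vertex has mass at most $n^{-1/2}$. We write $\mu(f)$ for the mean of a function $f$ under $\mu$, and $N(y)$ for the blue neighbourhood of $y$. For a measure $\sigma$ and $X\subseteq V$, let
\[ e_\sigma(X):=\sum_{y\in X}\sigma(y)\,\sigma(X\cap N(y)),\qquad e(\sigma):=e_\sigma(V). \]

\begin{definition}
A \emph{channel} $Q$ assigns to each $x\in V$ a probability distribution $Q_x$ on a common finite set of \emph{labels}. If $x$ is drawn from $\sigma$ and then $\ell$ from $Q_x$, we write $Q_\sigma$ for the law of $\ell$, $\sigma^\ell$ for the law of $x$ given $\ell$, and $I_\sigma(Q)$ for the mutual information of $x$ and $\ell$. The \emph{blue density of $\sigma$ along $Q$} is
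\[ e(\sigma,Q):=\sum_\ell Q_\sigma(\ell)\,e(\sigma^\ell). \]
\end{definition}

We denote entropy, relative entropy and total variation distance by $H$, $\KL$ and $\TV$, and we use their standard properties \cite{CT}: the chain rule, convexity, and Pinsker's inequality $2\,\TV^2\leq\KL$. We also use the log-sum inequality, which says that $\sum_zP(z)\ln\frac{P(z)}{R(z)}$ does not increase when the non-negative weights $P$ and $R$ are pushed forward under the same map. For probability distributions, $\KL(P\|R)$ is the sum of the non-negative terms $P\ln(P/R)-P+R$. Hence, for every set $F$,
\begin{equation}\label{eq:KL}
\KL(P\|R)\geq\sum_{z\in F}P(z)\Big(\ln\frac{P(z)}{R(z)}-1\Big).
\end{equation}

The assumption on the colouring enters only through the following lemma. Its proof is the container argument of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:container}
If every vertex has mass at most $n^{-1/4}$ under $\pi$, then there is a set $Y$ with $\pi(Y)\geq1/m$ and $e_\pi(Y)\leq k^{-1/2}\pi(Y)^2$.
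\end{lemma}

\begin{proof}
Otherwise, every $Y$ with $\pi(Y)\geq 1/m$ contains a vertex $v(Y)$ with $\pi(Y\cap N(v(Y)))>k^{-1/2}\pi(Y)$. Given $R\subseteq V$, start with $Y=V$ and repeat the following step while $\pi(Y)\geq1/m$: delete $v=v(Y)$ from $Y$, and if $v\in R$, then record $v$ and delete $N(v)$ as well. Call the final set $Y(R)$. The set $F$ of recorded vertices has size at most $s:=\lceil\sqrt k\ln m\rceil+1$, and $Y(F)=Y(R)$. If $R$ is a red clique, then $R\subseteq F\cup Y(F)$.

Draw $m$ independent samples from $\pi$. With probability $1-o(1)$ they are distinct, and so they contain a red $K_k$. In that case there is a set $F$ of at most $s$ samples such that $k-s$ further samples lie in $Y(F)$. But this has probability at most $(m+1)^s\binom{m}{k-s}m^{-(k-s)}\leq(m+1)^s/(k-s)!=o(1)$.
\end{proof}

\section{Lower bounds on $m_n(k)$}\label{sec:lower}

We will obtain the desired set as the leaves of a random binary tree of depth $O(\lambda)$. Each node carries a measure and passes a random restriction of it to its children. We want the restriction to make the blue density small inside any given set $X$, since this makes it unlikely that a blue clique splits evenly between the two children. As $\ln n$ is only of order $\lambda^2$, a typical level may increase the masses of vertices by no more than a factor $e^{O(\lambda)}$. Our first lemma achieves this for all sets $X$ about which a certain channel says little.

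Given a measure $\mu$ and a channel $W$, we call $X\subseteq V$ \emph{flat} if $\mu(X)\geq\tau$ and
\[ \PP\big(\mu^\ell(X)>T\mu(X)\big)\leq\beta^2, \]
where $x$ is drawn from $\mu(\cdot\mid X)$ and $\ell$ from $W_x$.

\begin{lemma}\label{lem:restrict}
For every thin measure $\mu$ there exist a channel $W$ and a random measure $\sigma$ such that
\begin{itemize}
\item[(i)] $I_\nu(W)\leq d\ln(2/\tau)$ for every measure $\nu$,
\item[(ii)] $\sigma\leq e^{9d}\mu$ always, and $\EE\,\sigma\leq1000\mu$, and
\item[(iii)] $\EE\sqrt{e_\sigma(X)}\leq\delta\mu(X)$ for every $X$ that is flat for $\mu$ and $W$.
\end{itemize}
\end{lemma}

Sets which fail to be flat at many levels are handled by a more expensive restriction, which we make only once in every $w$ levels. Given a measure $\nu$, we say that $W$ \emph{detects} $Y\subseteq V$ if there is a set $E$ of labels with $W_\nu(E)\leq T^{-3/8}$ and $W_x(E)>\beta^2$ for all $x\in Y$.

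\begin{lemma}\label{lem:partition}
Let $\nu$ be a measure and let $W^1,\dots,W^w$ be channels with $I_\nu(W^j)\leq d\ln(2/\tau)$. Then there is a partition $\cP$ of $V$, of entropy $O(\lambda^2)$ under $\nu$, with the following property. If $\nu(Y)\geq\tau$ and at least $\beta w$ of the channels detect $Y$, then $\nu(Y\mid Z)>T^{1/4}\nu(Y)$ for some cell $Z\in\cP$.
\end{lemma}

By Markov's inequality, the cells of mass at least $e^{-O(\lambda^2)}$ have total mass at least $1/2$. By a \emph{random cell} we mean one of these, chosen with probability proportional to its mass. A random cell $Z$ satisfies $\EE\,\nu(\cdot\mid Z)\leq2\nu$.

We now define a random list $S_i(\mu)$ of $2^{iw}$ vertices. The list $S_0(\mu)$ is a single sample from $\mu$. To generate $S_{i+1}(\mu)$, take a complete binary tree of depth $w$ whose root carries the measure $\mu$. At each internal node $u$, with measure $\mu_u$, take $W^u$ and draw $\sigma_u$ as in Lemma~\ref{lem:restrict}.
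\begin{itemize}
\item If the children of $u$ are internal, both receive the measure $\sigma_u$.
\item If they are leaves, apply Lemma~\ref{lem:partition} to $\sigma_u$ and the $w$ channels on the path from the root to $u$. Each child receives $\sigma_u(\cdot\mid Z)$ for its own independent random cell $Z$.
\end{itemize}
Finally, generate $S_i(\mu_v)$ independently for each leaf $v$, and concatenate these lists.

From the root to a leaf, masses grow by a factor of at most $e^{M\lambda^2}$, where $M$ is a constant independent of $c_2$. So if every vertex has $\mu$-mass at most $e^{-iM\lambda^2}n^{-1/2}$, then all measures arising in $S_i(\mu)$ are thin. For a list $S$, let $\omega(S\cap X)$ be the size of the largest blue clique among its entries in $X$.

\begin{proposition}\label{prop:tree}
Suppose that every vertex has $\mu$-mass at most $e^{-iM\lambda^2}n^{-1/2}$. Then, for all $X_0\subseteq V$ and all real $s>0$,
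\[ \PP\big(\omega(S_i(\mu)\cap X_0)\geq s\big)\leq 2^{12iw}s^{-p}\big(\mu(X_0)+\tau T^i\big)^{1/2}. \]
\end{proposition}

\begin{proof}
This is clear for $i=0$. We assume it for $i$ and prove it for $i+1$. Fix $X_0$, and set
\[ K:=2^{12iw},\qquad \alpha:=\mu(X_0)+\tau T^{i+1},\qquad \zeta_t:=\delta^{-t}\alpha/\sqrt T . \]
Then $\zeta_0\geq\tau T^i$, and $\zeta_w\leq\alpha$ because $c$ is small. For an internal node $u$, let $E_u$ be the set of labels $\ell$ of $W^u$ with $\mu_u^\ell(X_0)>\alpha\sqrt T$, and let
\[ D_u:=\{x\in X_0: W^u_x(E_u)>\beta^2\}. \]
A set $X\subseteq X_0\setminus D_u$ with $\mu_u(X)\geq\zeta_0$ is flat for $\mu_u$ and $W^u$. For smaller sets we use $\sqrt{e_\sigma(X)}\leq\sigma(X)$. Thus, given $\mu_u$,
\begin{equation}\label{eq:treated}
\EE\sqrt{e_{\sigma_u}(X)}\leq\delta\mu_u(X)+1000\zeta_0\qquad\text{for all } X\subseteq X_0\setminus D_u .
\end{equation}
The \emph{type} of a vertex $x\in X_0$ at a leaf $v$ is the set of depths of those ancestors $u$ of $v$ for which $x\in D_u$. A type is \emph{light} if it has fewer than $\beta w$ elements, and \emph{heavy} otherwise. Each entry of the list that lies in $X_0$ has a type at its own leaf. We treat light and heavy entries separately.

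\emph{Light entries.} Fix a light type $J$. For a node $u$, let $S_u$ be the list of entries below $u$, from which we delete, for each internal node $u'$ at or below $u$ with depth in neither $J$ nor above $u$, the entries below $u'$ that lie in $D_{u'}$. In other words, deletions take place at the depths outside $J$. Let $t$ be the height of $u$, and let $j(u)$ be the number of elements of $J$ that are at least the depth of $u$. We claim that, given all choices made above $u$,
\begin{equation}\label{eq:light}
\PP\big(\omega(S_u\cap X)\geq s\big)\leq K\,800^t\,2^{pj(u)}s^{-p}\big(\mu_u(X)+\zeta_t\big)^{1/2}
\end{equation}
for all $X\subseteq X_0$ and $s>0$.

For leaves this follows from the induction hypothesis. Let $t\geq1$, and suppose that \eqref{eq:light} holds for the children $u_1,u_2$ of $u$. Write $\zeta:=\zeta_{t-1}$ and $f(s):=2K\,800^{t-1}2^{pj(u_1)}s^{-p}$. Given $\sigma:=\sigma_u$, the lists $S_{u_1}$ and $S_{u_2}$ are independent, and each of them satisfies
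\begin{equation}\label{eq:child}
\PP\big(\omega(S_{u_\iota}\cap X)\geq s\mid\sigma\big)\leq f(s)\big(\sigma(X)+\zeta\big)^{1/2}.
\end{equation}
Here the factor $2$ in $f$ pays for averaging over the random cell when $t=1$. Put $a:=\mu_u(X)+\zeta_t$, so that $\EE(\sigma(X)+\zeta)^{1/2}\leq32\sqrt a$.

If the depth of $u$ is in $J$, we only use that one child contains half of the clique. This gives the bound $64\cdot2^pf(s)\sqrt a$, which suffices.

Otherwise, we may assume that $X\cap D_u=\emptyset$. Since $(1-1/p)^{-p}\leq4$, the probability that one child contains a blue clique of size at least $(1-1/p)s$ in $X$ is at most $256f(s)\sqrt a$. It remains to consider cliques with at least $s/p$ vertices in each child. Let $F:=f(s/p)=p^pf(s)$, and let
\[ X^*:=\{y\in X:\omega(S_{u_1}\cap X\cap N(y))\geq s/p\}. \]
By \eqref{eq:child} and the Cauchy--Schwarz inequality,
\[ \EE[\sigma(X^*)\mid\sigma]\leq F\,\sigma(X)^{1/2}\big(e_\sigma(X)+\zeta\sigma(X)\big)^{1/2}. \]
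The part of the clique in the second child lies in $X^*$, and $X^*$ is independent of $S_{u_2}$ given $\sigma$. Using \eqref{eq:child} again, such a clique exists with conditional probability at most
\[ F^{3/2}\sigma(X)^{1/4}\big(e_\sigma(X)+\zeta\sigma(X)\big)^{1/4}+F\zeta^{1/2}. \]
As $\min(1,z)\leq z^{2/3}$, this probability is also at most
\[ F\Big(\sigma(X)^{1/6}e_\sigma(X)^{1/6}+\sigma(X)^{1/3}\zeta^{1/6}+\zeta^{1/2}\Big). \]
We have $\EE\,\sigma(X)\leq1000a$ and $\zeta\leq\delta a$, and \eqref{eq:treated} gives $\EE\sqrt{e_\sigma(X)}\leq1000\delta a$. By H\"older's inequality, the expectation of the last display is at most $96\,\delta^{1/6}F\sqrt a\leq96f(s)\sqrt a$. The total is $352f(s)\sqrt a$, and \eqref{eq:light} follows.

No entry of type $J$ is ever deleted, so we may apply \eqref{eq:light} at the root. Let $N_0$ be the number of light types. As $\beta$ is small, $N_0^{p+1}\leq2^w$ and $2^{p|J|}\leq2^w$. A clique of at least $s/2$ light entries contains at least $s/(2N_0)$ entries of a single type. Hence it exists with probability at most
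\begin{equation}\label{eq:lighttotal}
N_0(2N_0)^pK\,1600^ws^{-p}\sqrt{2\alpha}\leq2^{p+1}3200^wKs^{-p}\sqrt\alpha .
\end{equation}

\emph{Heavy entries.} Fix a leaf $v$, let $\mu_v=\nu(\cdot\mid Z)$, and let $X_v$ be the set of vertices of $X_0$ with a heavy type at $v$. We show that $X_v$ is very small. By Markov's inequality, $W^u_{\mu_u}(E_u)\leq\mu_u(X_0)/(\alpha\sqrt T)$ for every ancestor $u$ of $v$. So Lemma~\ref{lem:restrict}(ii) gives $\EE\,W^u_\nu(E_u)\leq1000^w/\sqrt T$. Also, $\EE\,\mu_v(X_0)\leq2\cdot1000^w\alpha$. Therefore, with probability at least $1-e^{O(w)}T^{-1/16}$, we have both
\begin{itemize}
\item[(a)] $W^u_\nu(E_u)\leq T^{-3/8}$ for all ancestors $u$ of $v$, and
\item[(b)] $\nu(X_0\mid Z)\leq\alpha T^{1/16}$.
\end{itemize}
Suppose that (a) holds. For a heavy type $J$, let $Y_J$ be the set of vertices of type $J$ that lie in cells satisfying (b). This set is detected by at least $\beta w$ channels, and its conditional mass in every cell is at most $\alpha T^{1/16}$. By Lemma~\ref{lem:partition}, $\nu(Y_J)<\alpha T^{-3/16}$. So the outcomes in which (a) and (b) hold contribute at most $2^{w+1}\alpha T^{-3/16}$ to $\EE\,\mu_v(X_v)$. Applying the Cauchy--Schwarz inequality to these outcomes and to the remaining ones separately, we get
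\[ \EE\big(\mu_v(X_v)+\tau T^i\big)^{1/2}\leq e^{O(w)}T^{-1/32}\sqrt\alpha, \]
with an absolute implied constant.

A clique of at least $s/2$ heavy entries has at least $s/2^{w+1}$ entries below a single leaf. By the induction hypothesis, it exists with probability at most
\[ 2^w2^{p(w+1)}e^{O(w)}T^{-1/32}Ks^{-p}\sqrt\alpha\leq Ks^{-p}\sqrt\alpha, \]
since $c$ is small. Adding \eqref{eq:lighttotal}, we obtain at most $2^{12w}Ks^{-p}\sqrt\alpha$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $i:=\lceil(\log_2m)/w\rceil$. This is bounded in terms of $C$ and $c$, so $\tau T^i\leq1$ by the choice of $A$. By the choice of $c_2$, Proposition~\ref{prop:tree} applies to the uniform measure $\mu$. The list $S:=S_i(\mu)$ has length between $m$ and $k^{C+1}$, and it contains a blue $K_k$ with probability at most $\sqrt2\,k^{12(C+1)-p}=o(1)$. Given all the measures in the construction, its entries are independent samples from thin measures, so they are distinct with probability $1-o(1)$. Hence some set of $m$ vertices contains no blue $K_k$.
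\end{proof}

\subsection{Proofs of the Lemmas}

It remains to prove Lemmas~\ref{lem:restrict} and~\ref{lem:partition}. The main step towards the first of them is the following statement about a list of channels whose labels are not too dependent.

\medskip
\noindent{\bf Using labels as lines}

\begin{lemma}\label{lem:lines}
Let $\mu$ be thin and let $\mu(U)\geq9/10$. For $j\in[d]$, let $Q^j$ be a channel with at most $n^{11}$ labels, and let $P_j$ be a distribution on these labels with $Q^j_x\leq(2/\tau)P_j$ for all $x$. Draw $x$ from $\mu$ and then, independently, $\ell_j$ from $Q^j_x$. Suppose that, for each $j$, we have $\PP(\ell_j\mid\ell_{<j})\leq TP_j(\ell_j)$ with probability at least $1-\beta^2$. Then there is a measure $\sigma$ supported on $U$ with
\[ \KL(\sigma\|\mu)\leq d\qquad\text{and}\qquad\frac1d\sum_{j=1}^de(\sigma,Q^j)\leq\beta^{1/5}. \]
\end{lemma}

We will keep only a few labels of each channel and apply Lemma~\ref{lem:container} to the vertices that carry them. Pairs sharing a label are then common, so most of them must be red. We then show that the resulting measure hardly depends on which labels were kept.

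\begin{proof}
Set $b:=\lceil k^{1/4}\rceil$ and $\varphi_j(\ell,x):=Q^j_x(\ell)/P_j(\ell)\leq2/\tau$. We refer to the law of $(x,\ell_1,\dots,\ell_d)$ in the statement as the \emph{true law}.

\emph{Step 1: the lines.} Let $L=(L_{j,a})_{j\in[d],a\in[b]}$ have independent entries, with $L_{j,a}$ drawn from $P_j$. Given $L$, a \emph{run} produces labels $\ell_j$ and positions $a_j\in\{0,1,\dots,b\}$ for $j=1,\dots,d$ as follows. At step $j$, let $\psi(\ell):=\PP(\ell\mid\ell_{<j})/P_j(\ell)$, computed under the true law. There are two kinds of options:
\begin{itemize}
\item for each $a\in[b]$ with $\psi(L_{j,a})\leq T$, the option $(a_j,\ell_j)=(a,L_{j,a})$, of weight $\psi(L_{j,a})/b$;
\item for each label $\ell$ with $\psi(\ell)>T$, the option $(a_j,\ell_j)=(0,\ell)$, of weight $\psi(\ell)P_j(\ell)$.
\end{itemize}
If the total weight is at most $1+d^{-2}$, each option is chosen with probability equal to its weight divided by $1+d^{-2}$. In all other cases the run aborts, and the remaining positions are set to $0$. If it never aborts, we draw $x$ from the true law given $\ell_1,\dots,\ell_d$.

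Over the choice of the $j$th row of $L$, the total weight at step $j$ has mean $1$ and variance at most $T/b$. So the run aborts with probability $o(1)$. Averaged over $L$, each outcome $(x,\ell_1,\dots,\ell_d)$ has at most its true probability. Call the run \emph{good} if it does not abort, $x\in U$, and at most $\beta d$ positions are $0$. This has probability at least $9/10-\beta-o(1)\geq3/4$. Hence, with probability at least $1/2$, the array $L$ is such that a run is good with probability at least $1/2$. From now on, $L$ is conditioned on this event.

Given $L$, a run produces the vertex $x$ and the positions $a=(a_1,\dots,a_d)$ with probability at most $\mu(x)\prod_{j:a_j\neq0}\varphi_j(L_{j,a_j},x)/b$. In particular, the vertex of a good run takes each value with probability at most $2(1+2/\tau)^dn^{-1/2}\leq n^{-1/4}$. Let $Y$ be given by Lemma~\ref{lem:container} for the law of this vertex. Let $\nu=\nu_L$ be the law of $(x,a)$, conditioned on the run being good and on $x\in Y$. Then $\nu$ is at most $2m$ times the law of a run, so
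\begin{equation}\label{eq:dom}
\nu(x,a)\leq2m\,\mu(x)\prod_{j:\,a_j\neq0}\frac{\varphi_j(L_{j,a_j},x)}{b}.
\end{equation}
In a run, each non-zero value of $a_j$ has probability at most $T/b$ given $a_{<j}$. The chain rule and \eqref{eq:KL} therefore give
\begin{equation}\label{eq:exceptional}
\sum_{j=1}^d\nu\big\{a_j\neq0,\ \nu(a_j\mid a_{<j})>T^2/b\big\}\leq\frac{\ln(2m)}{\ln T-1}\leq101C .
\end{equation}

\emph{Step 2: forgetting the lines.} A \emph{query} of position $a'\in[b]$ in row $j$ returns the pair $(L_{j,a'},y)$, where $y$ is a fresh sample of the vertex under $\nu(\cdot\mid a_j=a')$. If this condition has probability zero, $y$ is some fixed vertex. Given $L$, draw $(x,a)$ from $\nu$. Let $\xi_j$ be the answer to a query of $a_j$ in row $j$, or $\xi_j:=0$ if $a_j=0$, and write $\xi=(\xi_1,\dots,\xi_d)$.

We now use the conditioning trick known as correlation rounding (see \cite{RT}). A \emph{probe} consists of the answers to $d$ queries at uniformly random positions, one in each row. Take probes $Z_1,Z_2,\dots$ that are independent of each other and of $(x,a,\xi)$, given $L$. Since
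\[ \sum_{t\geq0}I(\xi;Z_{t+1}\mid Z_1,\dots,Z_t)\leq H(\xi)\leq k^{o(1)}, \]
some term with $t\leq k^{1/8}$ is at most $k^{-1/8+o(1)}$. Fix this $t$, and write $Z:=(Z_1,\dots,Z_t)$ and $Z_{t+1}=(\xi'_1,\dots,\xi'_d)$. Let $\sigma$ be the law of $x$ given $Z$. We will show that it has the required properties for some value of $Z$.

Let $R_j$ be the law of $\xi'_j$ given $(Z,\xi_{<j})$. Let $\pi_j(y\mid\ell)$ be the law of the vertex of $\xi_j'$ given $Z$ and its label, and set $\bar R_j(\ell,y):=P_j(\ell)\pi_j(y\mid\ell)$. The law of $L$ given $Z$ has expected relative entropy at most $H(Z)+\ln2$ with respect to the original product law. Relative entropy with respect to a product is superadditive, and the label of $\xi'_j$ is a uniformly random entry of row $j$. Hence
\[ \EE\,\KL(R_j\|\bar R_j)\leq I(\xi'_j;\xi_{<j}\mid Z)+\frac{H(Z)+\ln2}{b}\leq k^{-1/8+o(1)} . \]
Call a non-zero answer in row $j$ \emph{surprising} if $R_j>(1+\beta)\bar R_j$ at that answer. By Pinsker's inequality, $\xi'_j$ is surprising with probability at most $k^{-1/16+o(1)}$. Given $(L,Z,a_{<j},\xi_{<j})$, the answers $\xi_j$ and $\xi'_j$ differ only in the law of the queried position, which is $\nu(\cdot\mid a_{<j})$ for the first and uniform for the second. So \eqref{eq:exceptional} gives
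\begin{equation}\label{eq:surprise}
\sum_{j=1}^d\PP(\xi_j\text{ is surprising})\leq101C+dT^2k^{-1/16+o(1)}\leq102C .
\end{equation}

\emph{Step 3: counting information.} Write $\varphi_j:=\varphi_j(L_{j,a_j},x)$ and $q(a_j):=1/b$ if $a_j\neq0$. If $a_j=0$, let $\varphi_j$, $q(a_j)$ and $R_j(\xi_j)$ all stand for $1$. By \eqref{eq:dom},
\[ \EE\ln\frac{\nu(x\mid a)}{\mu(x)}+\sum_j\EE\ln\frac{\nu(a_j\mid a_{<j})}{q(a_j)}-\sum_j\EE\ln\varphi_j\leq\ln(2m). \]
Since $\nu(\cdot\mid a)$ is the law of $x$ given $(L,a,Z,\xi)$, we have $\EE\ln\nu(x\mid a)\geq\EE\ln\PP(x\mid Z,\xi)$. Next, compare the law of $(L,Z,a_{\leq j},\xi_{\leq j})$ with the weights obtained from it by replacing $\nu(a_j\mid a_{<j})$ with $q(a_j)$. Forgetting $L$ and the positions, the log-sum inequality gives
\[ \EE\ln\frac{\nu(a_j\mid a_{<j})}{q(a_j)}\geq\EE\ln\frac{\PP(\xi_j\mid Z,\xi_{<j})}{R_j(\xi_j)} . \]
The new numerators multiply to $\PP(x,\xi\mid Z)$. Expanding this probability with $x$ first, we obtain
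\begin{equation}\label{eq:chain}
\EE\,\KL(\sigma\|\mu)+\sum_j\EE\ln\frac{\PP(\xi_j\mid x,Z,\xi_{<j})}{\varphi_jR_j(\xi_j)}\leq\ln(2m).
\end{equation}
The denominators need not be probability distributions. So let $G_j$ be the mixture of the point mass at $0$, the distribution $R_j$, and the distribution $Q^j_x(\ell)\pi_j(y\mid\ell)$, with weights $\beta$, $\beta$ and $1-2\beta$. The ratio $\varphi_jR_j(\xi_j)/G_j(\xi_j)$ is at most $1/\beta$ if $\xi_j=0$, at most $2/(\tau\beta)$ if $\xi_j$ is surprising, and at most $(1+\beta)/(1-2\beta)\leq e^{4\beta}$ otherwise. From \eqref{eq:surprise} and \eqref{eq:chain} we conclude that
\begin{align*}
&\EE\,\KL(\sigma\|\mu)+\sum_j\EE\,\KL\big(\PP(\xi_j\mid x,Z,\xi_{<j})\,\big\|\,G_j\big)\\
&\qquad\leq\ln(2m)+\beta d\ln\frac1\beta+102C\ln\frac2{\tau\beta}+4\beta d\leq\sqrt\beta\,d,
\end{align*}
where the last inequality holds since $\beta$ is small and $B$ is large.

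\emph{Step 4: symmetry.} Let $\varepsilon_j(Z)$ be the total variation distance between the law of $(x,\xi_j)$ given $Z$ and the distribution
\[ \sigma(x)Q^j_x(\ell)\pi_j(y\mid\ell)=Q^j_\sigma(\ell)\sigma^\ell(x)\pi_j(y\mid\ell). \]
By Step 3, Pinsker's inequality and convexity, the average of $\EE\,\varepsilon_j$ over $j$ is at most $\beta^{1/4}/\sqrt2+2\beta\leq\beta^{1/4}$.

When $\xi_j=(\ell,y)$, the vertices $x$ and $y$ are independent and identically distributed given $(L,Z,a_j)$. So, given $Z$ and on the event $\xi_j\neq0$, the pairs $(\ell,x)$ and $(\ell,y)$ have the same law. It follows that $Q^j_\sigma(\ell)\sigma^\ell(y)$ and $Q^j_\sigma(\ell)\pi_j(y\mid\ell)$ are within distance $2\varepsilon_j$. Thus the law of $(x,\xi_j)$ given $Z$ is within distance $3\varepsilon_j$ of $Q^j_\sigma(\ell)\sigma^\ell(x)\sigma^\ell(y)$, and
\[ e(\sigma,Q^j)\leq3\varepsilon_j+\PP(\xi_j\neq0\text{ and }xy\text{ is blue}\mid Z). \]
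To bound the last term, fix $L$. For $a'\in[b]$, let $\theta_{a'}:=\nu(a_j=a')$, and let $e_{a'}$ be the probability that $xy$ is blue given $a_j=a'$. The choice of $Y$ gives $\sum\theta_{a'}^2e_{a'}\leq k^{-1/2}$, so $\sum\theta_{a'}e_{a'}\leq(bk^{-1/2})^{1/2}=o(1)$.

Altogether, $\EE\,\frac1d\sum_je(\sigma,Q^j)\leq4\beta^{1/4}$ and $\EE\,\KL(\sigma\|\mu)\leq\sqrt\beta\,d$. By Markov's inequality, some value of $Z$ gives a measure $\sigma$ as required.
\end{proof}

\medskip
\noindent{\bf One restriction for all flat sets}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
Suppose that the lemma fails for $\mu$. We construct channels $Q^1,\dots,Q^d$ as in Lemma~\ref{lem:lines}, one after the other. Given $Q^1,\dots,Q^{j-1}$, let $W$ be the channel that outputs one independent label from each of them. Since $W_x\leq(2/\tau)^d\,P_1\times\dots\times P_{j-1}$, it satisfies (i). So no random measure satisfies (ii) and (iii) for this $W$.

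Apply the minimax theorem to the measures $\sigma\leq e^{9d}\mu$ and the finitely many constraints on expectations in (ii) and (iii). We obtain a function $g_j\geq0$ with $\mu(g_j)\leq1$ and a probability distribution $(\rho_X)$ on the flat sets such that, for all $\sigma\leq e^{9d}\mu$,
\begin{equation}\label{eq:dual}
\frac{\sigma(g_j)}{1000}+\sum_X\rho_X\frac{\sqrt{e_\sigma(X)}}{\delta\mu(X)}>\frac12 .
\end{equation}
In fact, the minimax theorem gives this with $1$ on the right. We use the slack to replace $\rho$ by the empirical distribution of $n^{10}$ samples from it, as in \cite{LY}. This is possible by Hoeffding's inequality and a union bound, because each fraction in the sum is at most $1/(\delta\tau)\leq n$, and a family of $e^{O(n\ln n)}$ measures approximates all measures to within $n^{-5}$.

Let $h_j(x):=\sum_{X\ni x}\rho_X/\mu(X)$, so that $\mu(h_j)=1$. The labels of $Q^j$ are the sets in the support of $\rho$ and an extra symbol $*$. Put
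\[ Q^j_x(X):=\frac{\rho_X}{240\mu(X)}\quad\text{if } x\in X\text{ and }h_j(x)\leq240, \]
let $Q^j_x(X):=0$ otherwise, and give the remaining mass to $*$. With $P_j(X):=\rho_X/2$ and $P_j(*):=1/2$, we have $Q^j_x\leq(2/\tau)P_j$.

Under the true law, the ratio $\PP(\ell_j\mid\ell_{<j})/P_j(\ell_j)$ is at most $2$ if $\ell_j=*$, and at most $\PP(x\in X\mid\ell_{<j})/\mu(X)$ if $\ell_j=X$. Since $X$ is flat, the probability that $\ell_j=X$ and this ratio exceeds $T$ is at most $\rho_X\beta^2$. So the channels satisfy the hypotheses of Lemma~\ref{lem:lines}.

Let $\sigma$ be given by that lemma for $U:=\{x:\sum_j(g_j+h_j)(x)\leq20d\}$. By averaging, there is a $j$ with $\sigma(g_j+h_j)\leq60$ and $e(\sigma,Q^j)\leq3\beta^{1/5}$. Let
\[ U':=\{x:(g_j+h_j)(x)\leq240\text{ and }\sigma(x)\leq e^{8d}\mu(x)\}. \]
Markov's inequality and \eqref{eq:KL} give $\sigma(U')\geq1/2$. So $\sigma':=\sigma(\cdot\mid U')$ satisfies $\sigma'\leq e^{9d}\mu$ and $\sigma'(g_j)\leq240$. For a label $X$ of $Q^j$, the measure $\sigma^X$ is $\sigma$ conditioned on $X':=X\cap\{h_j\leq240\}$. Hence $\sqrt{e_{\sigma'}(X)}\leq2\sigma(X')\sqrt{e(\sigma^X)}$, and
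\[ \sum_X\rho_X\frac{\sqrt{e_{\sigma'}(X)}}{\mu(X)}\leq480\sum_XQ^j_\sigma(X)\sqrt{e(\sigma^X)}\leq480\sqrt{e(\sigma,Q^j)}\leq\frac\delta4 . \]
Thus $\sigma'$ violates \eqref{eq:dual}, a contradiction.
\end{proof}

\medskip
\noindent{\bf A partition of small entropy}

The proof is an entropy increment argument in the style of \cite{Tao}.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Draw $x$ from $\nu$ and $\ell_j$ from $W^j_x$. We identify a partition with the cell that contains $x$. Start with the trivial partition. As long as some set $Y$ violates the conclusion, split every cell according to membership in $Y$. This increases the entropy of the partition by at most $H(1_Y)\leq\nu(Y)(1+\ln(1/\tau))$, and it decreases $I(x;\ell_j\mid\cP)$ by $I(1_Y;\ell_j\mid\cP)\geq0$.

Suppose that $W^j$ detects $Y$ by means of the set $E$. Let $F$ be the event that $x\in Y$ and $\ell_j\in E$, so that $\PP(F)\geq\beta^2\nu(Y)$. Every cell has $\PP(x\in Y\mid\cP)\leq T^{1/4}\nu(Y)$. By \eqref{eq:KL} and the log-sum inequality,
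\begin{align*}
I(1_Y;\ell_j\mid\cP)&\geq\EE\Big[1_F\Big(\ln\frac{\PP(x\in Y\mid\ell_j,\cP)}{\PP(x\in Y\mid\cP)}-1\Big)\Big]\\
&\geq\PP(F)\Big(\ln\frac{\PP(F)}{W^j_\nu(E)\,T^{1/4}\nu(Y)}-1\Big)\geq\frac{\beta^2\nu(Y)\ln T}{9}.
\end{align*}
So each step decreases the average of $I(x;\ell_j\mid\cP)$ over $j$ by at least $\beta^3\nu(Y)(\ln T)/9$. Initially this average is at most $d\ln(2/\tau)=O(\lambda^2)$. Hence the masses $\nu(Y)\geq\tau$ of the sets used add up to $O(\lambda)$. The process therefore stops, and the final entropy is $O(\lambda^2)$.
\end{proof}

\section{Packing graphs along overlapping lines}\label{sec:packing}

In this section we prove Theorem~\ref{thm:packing}; the notation of the last two sections is no longer in force. Each vertex will be a random word. A coordinate plays the role of a direction, and the vertices with a given letter in that coordinate form a line. Every colour has its own directions. A pair that lies on several lines takes the colour of the direction that beats all the others in the following tournament, which is due to Erd\H{o}s \cite{Er63}.

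\begin{lemma}\label{lem:tournament}
For every $t\geq2$ there is a tournament on $8^t$ vertices in which, for every set of at most $t$ vertices, some other vertex beats all of them.
\end{lemma}

\begin{proof}
A random tournament fails with probability at most $8^{t^2}(1-2^{-t})^{8^t-t}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Set
\[ s:=\lceil\sqrt{\log_2n}\,\rceil,\qquad N:=2^{6s},\qquad q:=2kr^22^{22s},\qquad m:=2kqN=4r^2k^22^{28s}. \]
We may assume that $n\geq m$. Fix a tournament on $[N]$ as in Lemma~\ref{lem:tournament}, with $t=2s$. The \emph{directions} are the pairs $(j,i)\in[N]\times[r]$. For every vertex $x\in[n]$ and every direction, choose a letter from $[q]$ uniformly and independently.

We put $xy$ into $G_i$ if $x$ and $y$ agree in some direction $(j,i)$, and $j$ beats $j'$ for every other direction $(j',i')$ in which they agree. For a given pair at most one direction has this property, so the graphs $G_1,\dots,G_r$ are edge-disjoint.

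Fix a set $S$ of $m$ vertices. For $x\in S$, define a graph $\Gamma_x$ on the directions by joining two of them if some $y\in S$ with $y<x$ agrees with $x$ in both. Call $x$ \emph{crowded} if $\Gamma_x$ contains a matching of size $s$. Given the letters of all earlier vertices, each pair of directions is an edge of $\Gamma_x$ with probability at most $m/q^2$, and disjoint pairs behave independently. So $x$ is crowded with conditional probability at most
\[ \Big(\frac{(rN)^2m}{q^2}\Big)^s=2^{-4s^2}\leq n^{-4}. \]
Therefore at least half of the vertices of $S$ are crowded with probability at most $2^mn^{-2m}$. There are at most $n^m$ sets $S$, so we can fix the letters in such a way that this happens for none of them.

Now let $S$ be any set of $m$ vertices and let $i\in[r]$. If $x\in S$ is not crowded, then the endpoints of a maximal matching form a vertex cover $Z_x$ of $\Gamma_x$ with $|Z_x|\leq2s$. Choose $j(x)\in[N]$ which beats the first component of every direction in $Z_x$. In particular, $(j(x),i)\notin Z_x$.

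At least $m/2=kqN$ vertices of $S$ are not crowded. Hence $k$ of them have the same value $j(x)=j$ and the same letter in direction $(j,i)$. Let $y<x$ be two of these, and suppose that they also agree in another direction $(j',i')$. The two directions form an edge of $\Gamma_x$. So $(j',i')\in Z_x$, and $j$ beats $j'$. Thus $xy\in G_i$, and the $k$ vertices form a clique in $G_i$.
\end{proof}

Theorem~\ref{thm:packing} with $r=2$, together with \eqref{eq:simple}, gives Theorem~\ref{thm:quadratic}. It also gives the upper bound in Theorem~\ref{thm:main}, since $k^2e^{O(\sqrt{\ln n})}\leq k^C$ when $\ln n\leq c_1\ln^2k$ and $c_1$ is a small multiple of $(C-2)^2$.

\section{Concluding remarks}

We have seen that the exponent $\ln m_n(k)/\ln k$ tends to $2$ when $\ln n/\ln^2k\to0$ and $n\geq 2k^2$, and to infinity when $\ln n/\ln^2k\to\infty$. We made no attempt to optimise the dependence of $c_2$ on $C$, and our bounds do not determine how fast the exponent grows. The tree in Section~\ref{sec:lower} suggests that each doubling of the clique size should cost a power of $\ln n/\ln^2k$.

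\begin{conjecture}
For $\ln n\leq k\leq\sqrt{n/2}$, we have $\ln m_n(k)=\Theta\big(\ln k\cdot\ln(2+\ln n/\ln^2k)\big)$.
\end{conjecture}

When $n$ is a constant multiple of $k^2$, the rows and columns of a square grid show that $m_n(k)=O(k^2)$. So the factor $e^{O(\sqrt{\ln n})}$ in Theorem~\ref{thm:quadratic} is not always needed.

\begin{question}
Is $m_n(k)=O_\varepsilon(k^2)$ whenever $k\geq n^\varepsilon$?
\end{question}

\end{document}
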